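\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gp}{\mathbb{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Lf}{\Lambda}
\newcommand{\Lc}{\Lambda_0}
\newcommand{\hLc}{\hat{\Lambda}_0}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\Cp}{C_{\mathrm{perf}}}
\newcommand{\Cs}{C_{\mathrm{str}}}
\newcommand{\rcov}{r_{\mathrm{cov}}}
\newcommand{\reff}{r_{\mathrm{eff}}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
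\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Perfectly Secure Compute-and-Forward:\\ A Higher Rate and a Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two users exchange messages through a relay, which must compute the sum of the messages from the output of a Gaussian multiple access channel while learning nothing about either one. Vatedka, Kashyap and Thangaraj showed that this can be done with perfect secrecy at rate $\frac12\log_2\snr-\log_2 2e$, where $\snr$ is the signal-to-noise ratio. We raise this by more than one bit, to $\frac12\log_2(\frac12+\snr)-\log_2 e$. We also prove that no perfectly secure code, with or without lattice structure, achieves a rate above $\log_2\frac{1+\sqrt{1+\snr}}{2}$. The two bounds differ by less than $0.93$ bit at every $\snr$, and by $\log_2(e/2)\approx0.443$ bit in the limit of large $\snr$. Under strong secrecy, we show that the optimal rate is $\frac12\log_2\snr-\frac12+o(1)$. At large $\snr$, perfect secrecy therefore costs at least half a bit per channel use more than strong secrecy.
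\end{abstract}

\section{Introduction}\label{sec:intro}

Two user nodes, $\mathtt A$ and $\mathtt B$, have no direct link and communicate through a relay $\mathtt R$. Their messages $X$ and $Y$ are independent and uniform on a finite Abelian group. In compute-and-forward relaying~\cite{NG11,Wilson}, the users encode these messages into vectors $\bU,\bV\in\R^d$ of power $P$ per dimension and transmit at the same time. The relay observes
\begin{equation}\label{eq:channel}
\bW=\bU+\bV+\bZ,
\end{equation}
where $\bZ$ is white Gaussian noise of variance $\sigma^2$. It decodes the group sum $X\oplus Y$ and broadcasts it, after which each user can subtract its own message. Only the first of these two phases is considered here. Throughout, $\snr=P/\sigma^2$. With no secrecy requirement, nested lattice codes achieve the rate $\frac12\log_2(\frac12+\snr)$.

Suppose now that the relay follows the protocol but tries to learn the individual messages. \emph{Perfect secrecy} asks that $\bU+\bV$ be independent of $X$, and also of $Y$. \emph{Strong secrecy} asks only that the two mutual informations tend to zero as $d$ grows. Vatedka, Kashyap and Thangaraj~\cite{VKT} discovered that perfect secrecy is possible under an average power constraint. Their main theorem gives the rate
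\begin{equation}\label{eq:old}
\Big[\tfrac12\log_2\snr-\log_2 2e\Big]^+ .
\end{equation}

We show that, under the same requirements, the rate
$[\frac12\log_2(\frac12+\snr)-\log_2e]^+$
is achievable. The encoders of~\cite{VKT} sample a density whose characteristic function is supported in a ball inscribed in the Voronoi region of a dual lattice. Our density uses the whole Voronoi region, which gains one bit. It is also close to a Gaussian density in variational distance. This allows the relay to use minimum mean-squared error (MMSE) scaling, which supplies the term $\frac12$ inside the logarithm. Whether MMSE scaling could be used under perfect secrecy was left open in~\cite{VKT}.

It is natural to ask whether further improvements could make perfect secrecy as cheap as strong secrecy. We prove that they cannot. Every rate achievable with perfect secrecy is at most $\log_2\frac{1+\sqrt{1+\snr}}2$, which is $\frac12\log_2\snr-1+o(1)$. The optimal rate under strong secrecy is $\frac12\log_2\snr-\frac12+o(1)$. Informally, a typical sum $\bU+\bV$ has norm $\sqrt{2dP}$, but sums of two typical codewords reach out to norm $2\sqrt{dP}$. Strong secrecy may ignore the rare large sums, while perfect secrecy may not, and the ratio $\sqrt2$ of these radii is worth half a bit. The proof applies to arbitrary codes and rests on the Pr\'ekopa--Leindler inequality.

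Secure relaying with lattice codes goes back to He and Yener~\cite{HY08,HY13}, who achieved $\frac12\log_2(\frac12+\snr)-1$ with strong secrecy. Ren, Goseling, Weber and Gastpar~\cite{Ren} gained half a bit on this under weak secrecy, for one-way transmission helped by a jammer. For perfect secrecy, the scheme of~\cite{VKT} was extended to unequal channel gains in~\cite{VK}. We know of no earlier improvement on \eqref{eq:old},\footnote{In~\cite{Ren}, the rate \eqref{eq:old} is quoted with $\frac12+\snr$ in place of $\snr$. Our rate exceeds that expression by one bit.} and of no earlier converse that distinguishes perfect from strong secrecy in this model. A related gap between exact and approximate requirements, also caused by atypical pairs of typical sequences, was found by Yu and Tan~\cite{YuTan} for common information.

\subsection*{Organization of the paper}
Sections~\ref{sec:notation} and~\ref{sec:problem} fix the notation and the model. The two main results, Theorems~\ref{thm:ach} and~\ref{thm:conv}, are stated in Section~\ref{sec:perfect}. Section~\ref{sec:noiseless} constructs the encoders, and Section~\ref{sec:noise} analyzes decoding in noise. The converse is proved in Section~\ref{sec:converse}. Section~\ref{sec:strong} treats strong secrecy and compares the two criteria, and Section~\ref{sec:conclusion} states what remains open. Two random-lattice arguments are deferred to appendices.

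\section{Definitions and Notation}\label{sec:notation}

We write $[x]^+=\max\{x,0\}$. The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_p$ is the $L^p$ norm of a function. The density of $\mathcal N(\mathbf 0,v\mathsf I_d)$ is denoted by $\gamma_v$. The \emph{variational distance} between two distributions is their $L^1$ distance. It does not increase when the same random mapping is applied to both. We use the unitary inverse Fourier transform
\[
\check\eta(\bu)=(2\pi)^{-d/2}\int_{\R^d}\eta(\bt)\,e^{i\langle\bt,\bu\rangle}\,d\bt .
\]
A ball of radius $r$ in $\R^d$ has volume at most $(2\pi er^2/d)^{d/2}$.

\subsection{Lattices}
All lattices have full rank. The Voronoi region of a lattice $L\subset\R^d$ is
\[
\cV(L)=\{\by:\|\by\|\le\|\by-\lambda\|\text{ for all }\lambda\in L\}.
\]
It is a symmetric convex body of volume $\det L$. The covering radius $\rcov(L)$ is the largest norm of a point of $\cV(L)$. The effective radius $\reff(L)$ is the radius of a ball of volume $\det L$. The Fourier dual of $L$ is
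$\hat L=\{\bt:\langle\bt,\lambda\rangle\in2\pi\mathbb Z\text{ for all }\lambda\in L\}$.
Its own Fourier dual is $L$, and $\det L\cdot\det\hat L=(2\pi)^d$.

For $\bT\sim\gamma_v$, let $\epsilon_L(v)$ be the variational distance between the law of $\bT$ modulo $L$ and the uniform law on $\R^d/L$. This is the $L^1$ flatness factor of~\cite{LLB}.

\begin{lemma}\label{lem:lattices}
Fix $a,v>0$, and let $\bT\sim\gamma_v$.
\begin{enumerate}
\item[(a)] If $a>2\pi ev$, there are lattices $L_d\subset\R^d$ with $(\det L_d)^{2/d}=a$ and $\Pr[\bT\notin\cV(L_d)]\to0$.
\item[(b)] If $a<2\pi ev$, there are lattices $L_d\subset\R^d$ with $(\det L_d)^{2/d}=a$ and $\epsilon_{L_d}(v)\to0$ exponentially in $d$.
\end{enumerate}
\end{lemma}

Part (a) is due to Poltyrev~\cite{Poltyrev}. The threshold in part (b) is due to Luzzi, Ling and Bloch~\cite{LLB} and to Debris-Alazard, Ducas, Resch and Tillich~\cite{DDRT}. Appendix~A gives a short proof of the form needed here.

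\section{Description of the Problem}\label{sec:problem}

We adopt the model of~\cite{VKT}.

\begin{definition}\label{def:code}
A $(d,M)$ \emph{code} has the following parts.
\begin{enumerate}
\item \textbf{Messages:} $X$ and $Y$ are independent and uniform on an Abelian group $(\Gp,\oplus)$ of order $M$.
\item \textbf{Encoders:} Two randomized maps, using independent private randomness, send $X$ to $\bU$ and $Y$ to $\bV$. Both take values in a discrete subset of $\R^d$.
\item \textbf{Decoder:} A map $\cD:\R^d\to\Gp$ is applied to the output $\bW$ of \eqref{eq:channel}, where $\bZ\sim\gamma_{\sigma^2}$ is independent of $(X,Y,\bU,\bV)$.
\end{enumerate}
The code has \emph{rate} $\frac1d\log_2M$, \emph{power} $\frac1d\max\{\E\|\bU\|^2,\E\|\bV\|^2\}$, and \emph{error probability} $\Pr[\cD(\bW)\ne X\oplus Y]$.\footnote{In~\cite{VKT} the two users have equal powers and equal leakages. Our perfectly secure codes use the same encoder at both nodes. Any other code can be balanced by using it twice with the roles of the nodes exchanged.}
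\end{definition}

\section{Perfect Secrecy}\label{sec:perfect}

A code is \emph{perfectly secure} if it meets the three conditions of~\cite{VKT}:
\begin{enumerate}
\item[(S1)] $(X,\bU)$ is independent of $(Y,\bV)$.
\item[(S2)] $\bU+\bV$ is independent of $X$, and is independent of $Y$.
\item[(S3)] $X\oplus Y$ is almost surely a function of $\bU+\bV$.
\end{enumerate}
Condition (S1) is built into Definition~\ref{def:code}. Since the characteristic function of $\bZ$ has no zeros, (S2) is equivalent to the same condition with $\bW$ in place of $\bU+\bV$.

\begin{definition}\label{def:ach}
The pair $(P,R)$ is \emph{achievable with perfect secrecy} if, for every $\delta>0$ and all sufficiently large $d$, there is a perfectly secure code of length $d$ with rate above $R-\delta$, power below $P+\delta$ and error probability below $\delta$. The supremum of such $R$ is denoted by $\Cp$.
\end{definition}

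The next three sections prove the following two results, for all $P,\sigma^2>0$.

\begin{theorem}\label{thm:ach}
\[
\Cp\ \ge\ \left[\frac12\log_2\Big(\frac12+\snr\Big)-\log_2e\right]^+ .
\]
\end{theorem}

\begin{theorem}\label{thm:conv}
\[
\Cp\ \le\ \log_2\frac{1+\sqrt{1+\snr}}{2}.
\]
This remains true if (S3) is dropped and only $X$ has to be kept secret.
\end{theorem}

The difference between the two bounds increases until $\snr=e^2-\frac12$, where it is just under $0.93$ bit. It then decreases to $\log_2(e/2)$.

\section{Perfect Secrecy Without Noise}\label{sec:noiseless}

\subsection{A Sampling Identity}

The construction uses only the following form of the classical sampling theorem.

\begin{lemma}\label{lem:sampling}
Let $L$ be a lattice, let $\eta\in L^2(\R^d)$ vanish outside $\cV(\hat L)$, and let $h=\check\eta$. Then, for every $\bs\in\R^d$,
\[
(\det L)\sum_{\bu\in L+\bs}|h(\bu)|^2=\|h\|_2^2=\|\eta\|_2^2 .
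\]
\end{lemma}

\begin{proof}
Up to a null set, $\cV(\hat L)$ is a fundamental domain for $\hat L$, and its volume is $(2\pi)^d/\det L$. Hence the functions
\[
\bt\mapsto(\det L)^{1/2}(2\pi)^{-d/2}e^{-i\langle\bt,\bu\rangle},\qquad \bu\in L+\bs,
\]
form an orthonormal basis of $L^2(\cV(\hat L))$. The coefficients of $\eta$ in this basis are $(\det L)^{1/2}h(\bu)$. The claim follows from the identities of Parseval and Plancherel.
\end{proof}

\subsection{Construction of the Encoders}

Let $\Lc\subseteq\Lf$ be nested lattices and let $\Gp=\Lf/\Lc$. A message $x$ is thus a coset of $\Lc$, and $M=\det\Lc/\det\Lf$. A \emph{window} for $\Lc$ is a real Lipschitz function $\omega$ that vanishes outside $\frac12\cV(\hLc)$ and has $\|\omega\|_2=1$. Given a window and a shift $\bs\in\R^d$, put $f=|\check\omega|^2$. Both nodes encode a message $x$ by drawing a point according to
\begin{equation}\label{eq:encoder}
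p(\bu\mid x)=(\det\Lc)\,f(\bu),\qquad \bu\in x+\bs .
\end{equation}
Apart from the shift, this is the randomization of~\cite{VKT}, applied to a density that is a square. For such densities, secrecy has a short direct proof.

\begin{proposition}\label{prop:secure}
For every nested pair, window and shift, \eqref{eq:encoder} defines a probability distribution with second moment $\|\nabla\omega\|_2^2$. The resulting encoders satisfy (S1)--(S3), and
\begin{equation}\label{eq:sumlaw}
\Pr[\bU+\bV=\bw]=(\det\Lf)\,(f*f)(\bw),\qquad \bw\in\Lf+2\bs .
\end{equation}
\end{proposition}

\begin{proof}
Write $g=\check\omega$. We apply Lemma~\ref{lem:sampling} three times, always on the translate $x+\bs$ of $\Lc$.

Taking $\eta=\omega$ shows that the masses in \eqref{eq:encoder} add up to $1$. Taking $\eta=\partial_j\omega$, for which $\check\eta(\bu)=-iu_jg(\bu)$, and summing over $j$ gives the second moment.

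Now fix $\bw$ and let $h(\bu)=g(\bu)g(\bw-\bu)$. Then $h=\check\eta$, where
\[
\eta=(2\pi)^{-d/2}\,\omega*\omega_\bw,\qquad \omega_\bw(\bt)=\omega(-\bt)e^{-i\langle\bt,\bw\rangle}.
\]
The function $\eta$ is bounded, and it vanishes outside $\frac12\cV(\hLc)-\frac12\cV(\hLc)$. This set equals $\cV(\hLc)$, by convexity and symmetry. Therefore
\begin{equation}\label{eq:key}
(\det\Lc)\sum_{\bu\in x+\bs}f(\bu)f(\bw-\bu)=(f*f)(\bw).
\end{equation}
Since $Y$ is uniform, $\Pr[\bV=\bv]=(\det\Lf)f(\bv)$ for $\bv\in\Lf+\bs$. So for $\bw\in\Lf+2\bs$, identity \eqref{eq:key} gives
\[
\Pr[\bU+\bV=\bw\mid X=x]=(\det\Lf)(f*f)(\bw),
\]
which does not depend on $x$. The same holds for $Y$. This proves (S2) and \eqref{eq:sumlaw}. Finally, $\bU+\bV-2\bs$ lies in the coset $X\oplus Y$, which gives (S3).
\end{proof}

\subsection{A Window That Uses the Whole Voronoi Region}

It remains to find a window with small $\|\nabla\omega\|_2$. In~\cite{VKT}, the choice amounts to the best window supported in an inscribed ball, which is known from~\cite{EGR}. For the lattices used there, the inradius is only guaranteed to be about half the effective radius, and this costs a factor of $4$ in power. We instead cut off a Gaussian near the boundary of $\frac12\cV(\hLc)$. Restricting a Gaussian to a decoding region of the dual lattice before taking a Fourier transform is also a step in Regev's quantum reduction~\cite{Regev}.

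Let $\cK=\frac12\cV(\hLc)$, and let $\|\cdot\|_\cK$ be the norm whose unit ball is $\cK$. For $0<\delta<1$, define
\begin{equation}\label{eq:window}
\omega_0=\sqrt{\gamma_{1/(4P)}},\qquad
\chi(\bt)=\min\Big\{1,\frac{[1-\|\bt\|_\cK]^+}{\delta}\Big\},\qquad
\omega=\frac{\chi\omega_0}{\|\chi\omega_0\|_2}.
\end{equation}

\begin{lemma}\label{lem:window}
Let $\bT\sim\gamma_{1/(4P)}$, and suppose that $\epsilon:=\Pr[\bT\notin(1-\delta)\cK]\le\frac12$. Then $\omega$ is a window for $\Lc$, and with $f=|\check\omega|^2$ we have
\[
\|\nabla\omega\|_2^2\le\frac{P\,(\sqrt d+4/\delta)^2}{1-\epsilon},\qquad\qquad
\|f-\gamma_P\|_1\le\sqrt{8\epsilon}.
\]
\end{lemma}

\begin{proof}
Let $r$ be the radius of the largest ball centered at $\mathbf 0$ inside $\cK$. By symmetry and convexity, $\cK$ lies in a slab of width $2r$. The one-dimensional marginals of $\bT$ have densities bounded by $\sqrt{2P/\pi}\le\sqrt P$. Hence $\frac12\le\Pr[\bT\in\cK]\le2r\sqrt P$. The norm $\|\cdot\|_\cK$ is $(1/r)$-Lipschitz, so $\chi$ is Lipschitz with constant at most $1/(\delta r)\le4\sqrt P/\delta$. Since $\chi$ vanishes outside $\cK$, the function $\omega$ is a window.

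We have $\nabla\omega_0(\bt)=-2P\bt\,\omega_0(\bt)$, and so $\|\nabla\omega_0\|_2^2=dP$. As $0\le\chi\le1$,
\[
\|\nabla(\chi\omega_0)\|_2\le\|\nabla\omega_0\|_2+\|\omega_0\nabla\chi\|_2\le\sqrt{dP}+4\sqrt P/\delta .
\]
Also $\chi=1$ on $(1-\delta)\cK$, so $1-\epsilon\le\|\chi\omega_0\|_2^2\le1$. This gives the first bound.

Next, $\langle\omega,\omega_0\rangle\ge\E\chi(\bT)\ge1-\epsilon$, so $\|\omega-\omega_0\|_2^2\le2\epsilon$. Since $\check\omega_0=\sqrt{\gamma_P}$, the Cauchy--Schwarz inequality and Plancherel's identity yield
\[
\|f-\gamma_P\|_1\le\big\||\check\omega|-\check\omega_0\big\|_2\,\big\||\check\omega|+\check\omega_0\big\|_2\le2\|\omega-\omega_0\|_2\le\sqrt{8\epsilon}.\qedhere
\]
\end{proof}

The quantity $\epsilon$ affects only power and reliability. Secrecy is exact, by Proposition~\ref{prop:secure}.

\section{The Gaussian Noise Setting}\label{sec:noise}

\subsection{Coding Scheme}\label{sec:scheme}

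Put
\begin{equation}\label{eq:mmse}
\alpha=\frac{2P}{2P+\sigma^2},\qquad
\sigma_N^2=2P(1-\alpha)^2+\alpha^2\sigma^2=\frac{P}{\frac12+\snr}.
\end{equation}

\noindent\underline{Code}: A nested pair $\Lc\subseteq\Lf$ and a fixed shift $\bs$, known to all three nodes.

\noindent\underline{Encoding}: Both users apply \eqref{eq:encoder} with the window \eqref{eq:window}.

\noindent\underline{Decoding}: As in~\cite{EZ04,NG11}, the relay scales its observation by $\alpha$. It finds a point of $\Lf$ nearest to $\alpha\bW-2\bs$ and outputs the coset of that point.

\noindent\underline{Reliability}: The vector $\alpha\bW-2\bs$ is the sum of a point of the coset $X\oplus Y$ and the effective noise
\begin{equation}\label{eq:effnoise}
\bN=(\alpha-1)(\bU+\bV)+\alpha\bZ .
\end{equation}
An error can therefore occur only if $\bN$ falls in
\[
\cE=\{\bz:\|\bz-\lambda\|\le\|\bz\|\text{ for some }\lambda\in\Lf\setminus\Lc\}.
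\]
If $\bU+\bV$ had density $\gamma_{2P}$, then $\bN$ would have density $\gamma_{\sigma_N^2}$. We write $p_\cE=\int_\cE\gamma_{\sigma_N^2}$.

\subsection{Choice of the Fine Lattice}

The following lemma lets us choose the coarse lattice first. Its proof, in Appendix~B, is an averaging argument in the style of Loeliger~\cite{Loeliger}.

\begin{lemma}\label{lem:fine}
Fix $a>0$ and $0<R<\frac12\log_2\frac{a}{2\pi e\sigma_N^2}$. For each $d$, let $\Lc\subset\R^d$ be a lattice with $(\det\Lc)^{2/d}=a$, and suppose that $\rcov(\Lc)=O(\sqrt d)$. Then there are lattices $\Lf\supset\Lc$ with $2^{dR}\le|\Lf/\Lc|\le2^{dR+1}$ and $p_\cE\to0$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:ach}}

Rate zero is trivially achievable. Let $0<R<\frac12\log_2(\frac12+\snr)-\log_2e$. By \eqref{eq:mmse}, we can fix $\delta\in(0,1)$ so small that
\[
a:=(1-\delta)^3\,\frac{2\pi P}{e}\qquad\text{satisfies}\qquad R<\frac12\log_2\frac{a}{2\pi e\sigma_N^2}.
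\]

\emph{The coarse lattice.} Let $v=1/((1-\delta)^2P)$. Then $4\pi^2/a=2\pi ev/(1-\delta)>2\pi ev$. Use Lemma~\ref{lem:lattices}(a) to choose $\hLc$ with $(\det\hLc)^{2/d}=4\pi^2/a$, so that $(\det\Lc)^{2/d}=a$. In Lemma~\ref{lem:window},
\[
\epsilon=\Pr\Big[\frac{2\bT}{1-\delta}\notin\cV(\hLc)\Big],
\]
and $2\bT/(1-\delta)$ has density $\gamma_v$. Hence $\epsilon\to0$ and $\|\nabla\omega\|_2^2\le d(P+o(1))$.

\emph{The fine lattice.} By Proposition~\ref{prop:secure}, every translate of $\Lc$ carries a distribution with second moment $\|\nabla\omega\|_2^2$. Every translate therefore contains a point of norm at most $\|\nabla\omega\|_2$, and so $\rcov(\Lc)=O(\sqrt d)$. Take $\Lf$ from Lemma~\ref{lem:fine}. For every shift $\bs$, the code is perfectly secure, has rate at least $R$, and has power at most $P+o(1)$.

\emph{The shift.} Draw $\bs$ uniformly from $\cV(\Lf)$. Then $2\bs$ is uniform modulo $\Lf$. By \eqref{eq:sumlaw}, the law of $\bU+\bV$, averaged over $\bs$, has density $f*f$. Moreover,
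\[
\|f*f-\gamma_{2P}\|_1\le2\|f-\gamma_P\|_1\le2\sqrt{8\epsilon}.
\]
The error probability, averaged over $\bs$, is thus at most $p_\cE+2\sqrt{8\epsilon}$, which tends to zero. Fixing a shift that does at least as well as the average completes the proof. \qed

\begin{remark}\label{rem:FK}
No other window or coarse lattice improves the constant $2\pi P/e$. By the Faber--Krahn inequality, $\|\nabla\omega\|_2^2$ is at least the first Dirichlet eigenvalue of a ball of radius $\frac12\reff(\hLc)$. That eigenvalue is $(1+o(1))\,d^2/\reff(\hLc)^2$. Power $P$ therefore forces $(\det\Lc)^{2/d}\le(1+o(1))\,2\pi P/e$. It was observed in~\cite{VKT} that a characteristic function supported in a ball of radius $\reff(\hLc)$ would gain one bit, but neither perfect nor strong secrecy was obtained for that choice.
\end{remark}

\section{A Converse for Perfect Secrecy}\label{sec:converse}

For any code, let $p_g$ be the largest probability with which $X$ can be guessed from $\bU+\bV$, by a possibly randomized rule. Under (S2), $p_g=1/M$. We shall show that reliable decoding alone implies a lower bound on $p_g$. The guessing rule first estimates $\bU$ and then runs the code's own decoder near the estimate.

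\subsection{Estimating a Summand from the Sum}

We use the Pr\'ekopa--Leindler inequality in the following form~\cite{Gardner}. If $h,f_1,f_2$ are nonnegative integrable functions on $\R^d$ with $h(\frac{\ba+\bb}2)\ge\sqrt{f_1(\ba)f_2(\bb)}$ for all $\ba,\bb$, then $\int h\ge(\int f_1\int f_2)^{1/2}$.

\begin{lemma}\label{lem:estimate}
Let $\bU,\bV$ be independent random vectors in $\R^d$ with $\E\|\bU\|^2\le dP$ and $\E\|\bV\|^2\le dP$. Let $\tau>0$ and $0\le\rho<1$. There is an estimate $\hat\bU$, computed from $\bU+\bV$ and independent randomness, such that
\[
\E\exp\Big(-\frac{\|\hat\bU-\bU\|^2}{2\tau^2}\Big)\ \ge\ \frac12\,(1-\rho^2)^{d/2}\exp\Big(-\frac{(1-\rho)\,dP}{4\tau^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $k=4\tau^2$, and define
\[
F(\bb)=\E\,e^{-\|\bb-\bU\|^2/k},\qquad
G(\bb)=\E\,e^{-\|\bb-\bV\|^2/k},\qquad
H(\bw)=\sup_{\bb}F(\bb)\,G(\bw-\bb).
\]
The functions $F$ and $G$ are positive, continuous, bounded and integrable. The supremum may be taken over $\mathbb Q^d$, so $H$ is measurable. Let $\bb(\bw)$ be the first point, in a fixed enumeration of $\mathbb Q^d$, at which $F(\bb)G(\bw-\bb)\ge H(\bw)/2$. This is a measurable function of $\bw$. Draw $\bT\sim\gamma_k$ independently of $(\bU,\bV)$, and set
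\[
\hat\bU=\bb(\bU+\bV+\bT)-\tfrac12\bT .
\]

Write $\bw=\bU+\bV+\bT$, $\xi=\bb(\bw)-\bU$ and $\zeta=\bw-\bb(\bw)-\bV$. Then $\bT=\xi+\zeta$ and $\hat\bU-\bU=\frac12(\xi-\zeta)$. By the parallelogram law,
\[
\frac{\|\bT\|^2}{2k}+\frac{\|\hat\bU-\bU\|^2}{2\tau^2}=\frac{\|\xi\|^2+\|\zeta\|^2}{k}.
\]
We write the expectation over $\bT$ as an integral over $\bw$. For fixed $\bw$, the vectors $\xi$ and $\zeta$ are independent, and so
\begin{equation}\label{eq:est1}
\E\exp\Big(-\frac{\|\hat\bU-\bU\|^2}{2\tau^2}\Big)
=(2\pi k)^{-d/2}\int F(\bb(\bw))\,G(\bw-\bb(\bw))\,d\bw
\ \ge\ \tfrac12(2\pi k)^{-d/2}\int H .
\end{equation}
In particular, $H$ is integrable. The Pr\'ekopa--Leindler inequality, with $h(\bz)=H(2\bz)$, $f_1=F^2$ and $f_2=G^2$, gives
\begin{equation}\label{eq:est2}
\int H\ \ge\ 2^d\,\|F\|_2\,\|G\|_2 .
\end{equation}

To bound $\|F\|_2$, let $y=\frac{1-\rho}{1+\rho}$ and $\phi(\bb)=e^{-y\|\bb\|^2/k}$. Then $\|\phi\|_2^2=(\frac{\pi k}{2y})^{d/2}$. A Gaussian integral and Jensen's inequality give
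\[
\int F\phi=\Big(\frac{\pi k}{1+y}\Big)^{d/2}\E\exp\Big(-\frac{y\,\|\bU\|^2}{(1+y)k}\Big)
\ \ge\ \Big(\frac{\pi k}{1+y}\Big)^{d/2}\exp\Big(-\frac{y\,dP}{(1+y)k}\Big).
\]
Since $\frac{4y}{(1+y)^2}=1-\rho^2$ and $\frac{2y}{1+y}=1-\rho$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:est3}
\|F\|_2^2\ \ge\ \frac{(\int F\phi)^2}{\|\phi\|_2^2}\ \ge\ \Big(\frac{\pi k}2\Big)^{d/2}(1-\rho^2)^{d/2}\,e^{-(1-\rho)dP/k}.
\end{equation}
The same bound holds for $G$. The lemma follows from \eqref{eq:est1}--\eqref{eq:est3}, because $(2\pi k)^{-d/2}\,2^d\,(\pi k/2)^{d/2}=1$.
\end{proof}

\subsection{Guessing the Message}

Any code yields a randomized decoder for $X$ from $\bU+\bZ$, obtained by simulating node $\mathtt B$. For $x\in\Gp$ and $\by\in\R^d$, let
\begin{equation}\label{eq:kappa}
\kappa(x\mid\by)=\Pr[\cD(\by+\bV)=x\oplus Y].
\end{equation}
Then $\sum_x\kappa(x\mid\by)=1$. If the code has error probability $\epsilon$, then (S1) gives $\E\,\kappa(X\mid\bU+\bZ)=1-\epsilon$.

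\begin{proposition}\label{prop:guess}
For any sequence of codes with $d\to\infty$, power at most $P$, and error probability tending to zero,
\[
\liminf\ \frac1d\log_2p_g\ \ge\ -\log_2\frac{1+\sqrt{1+\snr}}2 .
\]
\end{proposition}

\begin{proof}
Let $\epsilon<1$ be the error probability. Put $\theta=1/(1-\sqrt\epsilon)$ and $\beta=\sqrt{1+\snr}$, and define
\[
c(x,\bu)=\E\,\kappa(x\mid\bu+\bZ),\qquad c'(x,\ba)=\E\,\kappa(x\mid\ba+\sqrt\beta\,\bZ).
\]
By Markov's inequality, the event $\mathcal A=\{c(X,\bU)\ge1/\theta\}$ has probability at least $1/\theta$.

The relative entropy of $\mathcal N(\bu,\sigma^2\mathsf I_d)$ with respect to $\mathcal N(\ba,\beta\sigma^2\mathsf I_d)$ is, in nats,
\[
D(\bu,\ba)=d\,D_0+\frac{\|\ba-\bu\|^2}{2\beta\sigma^2},\qquad D_0=\frac12\Big(\ln\beta+\frac1\beta-1\Big).
\]
Apply the data processing inequality to the binary test that accepts $\by$ with probability $\kappa(x\mid\by)$. This gives $D(\bu,\ba)\ge c(x,\bu)\ln\frac1{c'(x,\ba)}-\ln2$. On the event $\mathcal A$ we thus have, for every $\ba\in\R^d$,
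\begin{equation}\label{eq:cprime}
c'(X,\ba)\ \ge\ 2^{-\theta}e^{-\theta dD_0}\exp\Big(-\frac{\theta\,\|\ba-\bU\|^2}{2\beta\sigma^2}\Big).
\end{equation}

The event $\mathcal A$ depends only on $(X,\bU)$. Conditionally on $\mathcal A$, the vectors $\bU$ and $\bV$ are therefore still independent, and their second moments are at most $d\theta P$. Let $\hat\bU$ be the estimate that Lemma~\ref{lem:estimate} provides for this conditional law, with $\theta P$ in place of $P$ and with
\[
\tau^2=\frac{\beta\sigma^2}{\theta},\qquad\rho=\frac{\beta-1}{\beta+1}.
\]
The guessing rule computes $\hat\bU$ from $\bU+\bV$, whether or not $\mathcal A$ has occurred, and outputs $x$ with probability $c'(x,\hat\bU)$. By \eqref{eq:cprime} and Lemma~\ref{lem:estimate},
\[
p_g\ \ge\ \Pr[\mathcal A]\;\E[c'(X,\hat\bU)\mid\mathcal A]
\ \ge\ \frac{2^{-\theta-1}}{\theta}\,e^{-\theta dD_0}\,(1-\rho^2)^{d/2}\exp\Big(-\frac{\theta^2(1-\rho)\,d\,\snr}{4\beta}\Big).
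\]
Now $\theta\to1$, while $1-\rho^2=\frac{4\beta}{(\beta+1)^2}$ and $\frac{(1-\rho)\,\snr}{4\beta}=\frac12(1-\frac1\beta)$. Hence
\[
\liminf\ \frac1d\ln p_g\ \ge\ -D_0+\frac12\ln\frac{4\beta}{(\beta+1)^2}-\frac12\Big(1-\frac1\beta\Big)=-\ln\frac{1+\beta}2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:conv}}

Let $(P,R)$ be achievable and let $P'>P$. There is then a sequence of codes with $d\to\infty$, power at most $P'$, vanishing error probability and rate at least $R-o(1)$, in each of which $\bU+\bV$ is independent of $X$. For these codes $p_g=1/M$. Proposition~\ref{prop:guess} gives $R\le\log_2\frac{1+\sqrt{1+P'/\sigma^2}}2$, and we let $P'$ decrease to $P$. Neither (S3) nor the secrecy of $Y$ was used. \qed

\begin{remark}\label{rem:sharp}
Proposition~\ref{prop:guess} is sharp as $\snr\to\infty$, by a count due to He and Yener~\cite{HY08}. Take a nested lattice code of~\cite{NG11,Wilson} with rate close to $\frac12\log_2(\frac12+\snr)$ and with generic fixed dithers. Its encoders are deterministic and one-to-one. The sum $\bU+\bV$ lies in the intersection of $2\cV(\Lc)$ with a translate of $\Lf$, a set of $2^dM$ points. Each value of $(X,\bU+\bV)$ has probability at most $M^{-2}$, so $p_g\le2^d/M$. Thus $-\frac1d\log_2p_g$ can be as large as $\frac12\log_2(\frac12+\snr)-1$ in the limit.
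\end{remark}

\section{Strong Secrecy}\label{sec:strong}

Following~\cite{VKT}, we define achievability with \emph{strong secrecy} as in Definition~\ref{def:ach}, with (S2) and (S3) replaced by the requirements $I(X;\bU+\bV)<\delta$ and $I(Y;\bU+\bV)<\delta$. Let $\Cs$ be the supremum of the achievable rates.

\begin{theorem}\label{thm:strong}
\[
\left[\frac12\log_2\Big(\frac12+\snr\Big)-\frac12\right]^+\ \le\ \Cs\ \le\ \frac12\log_2\Big(1+\frac{\snr}2\Big).
\]
\end{theorem}

The lower bound here exceeds the upper bound of Theorem~\ref{thm:conv} exactly when $2\sqrt{1+\snr}<\snr-1$. This gives the following separation.

\begin{corollary}\label{cor:separation}
If $\snr>3+2\sqrt3$, then $\Cp<\Cs$. As $\snr\to\infty$, we have $\Cs=\frac12\log_2\snr-\frac12+o(1)$, and
\[
\frac12-o(1)\ \le\ \Cs-\Cp\ \le\ \log_2e-\frac12+o(1).
\]
\end{corollary}

\subsection{Coding Scheme}

Let $0<R<\frac12\log_2(\frac12+\snr)-\frac12$. Fix any $\delta>0$ so small that $a=(1-\delta)\pi eP$ satisfies $R<\frac12\log_2\frac a{2\pi e\sigma_N^2}$.

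\noindent\underline{Code}: By Lemma~\ref{lem:lattices}(b), choose $\Lc$ with $(\det\Lc)^{2/d}=a$ such that $\epsilon:=\epsilon_{\Lc}(P/2)$ is exponentially small. Adding independent Gaussian noise shows that $\epsilon_{\Lc}(P)\le\epsilon$. Let $\mathbb T=\R^d/\Lc$, and write $\bar\bu$ for the image of $\bu$ in $\mathbb T$.

The ball of radius $2\sqrt{dP}$ about $\mathbf 0$ has $\gamma_P$-measure at least $\frac34$. Its image $B\subset\mathbb T$ therefore has uniform measure at least $\frac34-\epsilon$, which exceeds $\frac12$ for large $d$. Hence $B+B=\mathbb T$, and $\rcov(\Lc)\le4\sqrt{dP}$. Take $\Lf$ from Lemma~\ref{lem:fine}. The code also uses two shifts $\bs_1,\bs_2\in\mathbb T$.

\noindent\underline{Encoding}: Node $\mathtt A$ draws a point of the coset $X+\bs_1$ with probability proportional to $\gamma_P$. It transmits this point if its squared norm is at most $(1+\delta)dP$, and transmits $\mathbf 0$ otherwise. Node $\mathtt B$ does the same with $Y+\bs_2$. The power is at most $(1+\delta)P$.

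\noindent\underline{Decoding}: The relay proceeds as in Section~\ref{sec:scheme}, with a representative of $\bs_1+\bs_2$ in place of $2\bs$.

\subsection{Proof of Theorem~\ref{thm:strong}}

\emph{Lower bound.} Let the shifts be independent uniform variables $\bS_1,\bS_2$, independent of the messages. We compare the scheme with a reference experiment. In it, $X,Y,\bU^*,\bV^*$ are independent, $\bU^*$ and $\bV^*$ have density $\gamma_P$, and
\[
\bS_1^*=\bar\bU^*-X,\qquad \bS_2^*=\bar\bV^*-Y .
\]
The law of $(X,\bS_1^*)$ is within variational distance $\epsilon$ of the law of $(X,\bS_1)$. Given $(X,\bS_1^*)$, the vector $\bU^*$ has exactly the law that the encoder uses before truncation. Let $\epsilon'=\Pr[\|\bU^*\|^2>(1+\delta)dP]$. Then the laws of
\[
(X,Y,\bS_1,\bS_2,\bU,\bV)\qquad\text{and}\qquad(X,Y,\bS_1^*,\bS_2^*,\bU^*,\bV^*)
\]
are within $\Delta=2\epsilon+4\epsilon'$ of each other, and $\Delta$ is exponentially small. In the reference experiment, the effective noise \eqref{eq:effnoise} has density $\gamma_{\sigma_N^2}$. The error probability of the scheme, averaged over the shifts, is therefore at most $p_\cE+\Delta$.

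For secrecy, put $\Sigma=\bU^*+\bV^*$. Given $\Sigma$, the law of $\bU^*$ is $\mathcal N(\Sigma/2,(P/2)\mathsf I_d)$. So $(\bar\bU^*,\Sigma)$ is within $\epsilon$ of $(\Xi,\Sigma)$, where $\Xi$ is uniform on $\mathbb T$ and independent of everything else. It follows that $(X,\Sigma,\bS_1^*,\bS_2^*)$ is within $\epsilon$ of
\[
\big(X,\ \Sigma,\ \Xi-X,\ \bar\Sigma-(\Xi-X)-(X\oplus Y)\big).
\]
Here $X$ is independent of the other three entries, because $X$, $\Sigma$, $\Xi-X$ and $X\oplus Y$ are mutually independent. Consequently, the joint law of $X$ and $(\bU+\bV,\bS_1,\bS_2)$ is within $2(\Delta+\epsilon)$ of the product of its two marginals.

For fixed shifts, let $\mathbb V_X$ be the variational distance between the law of $(X,\bU+\bV)$ and the product of its marginals. Since $X$ is independent of the shifts, the previous paragraph shows that $\mathbb V_X$ has mean at most $2(\Delta+\epsilon)$. The same holds for the analogous quantity $\mathbb V_Y$. By Markov's inequality, there are shifts for which the error probability, $\mathbb V_X$ and $\mathbb V_Y$ are each at most four times their means. For $M\ge4$, \cite[Lemma~1]{CN04} states that
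\[
I(X;\bU+\bV)\le\mathbb V_X\log_2(M/\mathbb V_X).
\]
Since $\log_2M=O(d)$, both mutual informations tend to zero. As $\delta$ may be arbitrarily small, $(P,R)$ is achievable.

\emph{Upper bound.} Consider a code with power at most $P'$ and error probability $\epsilon$. Fano's inequality, applied to the decoder \eqref{eq:kappa}, gives
\[
(1-\epsilon)\log_2M-1\ \le\ I(X;\bU+\bZ)\ \le\ I(X;\bU+\bV)+I(X;\bU+\bZ\mid\bU+\bV).
\]
With $\mathsf h$ denoting differential entropy, the last term is at most
\[
\mathsf h(\bU+\bZ\mid\bU+\bV)-\mathsf h(\bZ)\ \le\ \mathsf h\big(\tfrac12(\bU-\bV)+\bZ\big)-\mathsf h(\bZ)\ \le\ \frac d2\log_2\Big(1+\frac{P'}{2\sigma^2}\Big).
\]
The final step holds because the covariance of $\frac12(\bU-\bV)$ has trace at most $dP'/2$. Divide by $d$, and let $d\to\infty$, $\epsilon\to0$ and $P'\to P$. \qed

\subsection{Prior Work on Strong Secrecy}

The lower bound in Theorem~\ref{thm:strong} is half a bit above the strong secrecy rate of~\cite{HY13}, and $\frac12\log_2e$ bits above that of~\cite{VKT}. Its ingredients are known. The same expression was obtained under weak secrecy in~\cite{Ren}. The sampled Gaussian encoders are those of~\cite{VKT,LLBS}, combined with random shifts as in~\cite{CDL}. The gain over~\cite{VKT} comes from measuring flatness in $L^1$, as in~\cite{LLB}, instead of $L^\infty$. The upper bound is a noiseless counterpart of the bound of He and Yener~\cite{HY09}. Strong secrecy with linear codes on a fixed constellation is studied in~\cite{HWV}. We have proved Theorem~\ref{thm:strong} in full because Corollary~\ref{cor:separation} needs it in the present model.

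\section{Conclusion}\label{sec:conclusion}

Perfectly secure compute-and-forward is possible at a cost of $\log_2e$ bits relative to the usual rate $\frac12\log_2(\frac12+\snr)$. At large $\snr$, a cost of one bit is unavoidable, whereas strong secrecy costs exactly half a bit. As in~\cite{VKT}, our perfectly secure encoders are explicit once the lattices and the shift are given, and they meet an average power constraint only.

We have not determined the exact constant. As $\snr\to\infty$, our results give
\[
1-o(1)\ \le\ \frac12\log_2\snr-\Cp\ \le\ \log_2e+o(1).
\]
Each side is at the limit of its method. By Remark~\ref{rem:FK}, another window cannot accommodate a sparser coarse lattice. By Remark~\ref{rem:sharp}, a better converse cannot come from a bound on the guessing probability that holds for all reliable codes. Closing the remaining gap of $\log_2(e/2)$ bit is an open problem.

\section*{Appendix A: Proof of Lemma~\ref{lem:lattices}}

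Let $d\ge2$ and $D=a^{d/2}$. Siegel's mean value theorem~\cite{Siegel} provides a random lattice $L$ of determinant $D$ such that
\[
\E\sum_{\lambda\in L\setminus\{\mathbf 0\}}F(\lambda)=\frac1D\int_{\R^d}F
\]
for every nonnegative Borel function $F$. In each part, it suffices to bound the mean over $L$.

(a) Fix $v'$ with $v<v'<a/(2\pi e)$, and let $r=\sqrt{dv'}$. If $\bT\notin\cV(L)$, then either $\|\bT\|>r$ or some nonzero lattice point lies within distance $r$ of $\bT$. The mean of $\Pr[\bT\notin\cV(L)]$ is therefore at most $\Pr[\|\bT\|>r]+(2\pi ev'/a)^{d/2}$, which tends to zero.

(b) Fix $\delta\in(0,1)$ with $a<2\pi e^{1-\delta}v$. Let $\phi(\bz)=\gamma_v(\bz)$ when $\|\bz\|^2\ge(1-\delta)dv$, and $\phi(\bz)=0$ otherwise. Put $m=\int\phi$. Then $1-m$ is exponentially small, and $\sup\phi\le(2\pi e^{1-\delta}v)^{-d/2}$. The periodization $\Phi(\bz)=\sum_{\lambda\in L}\phi(\bz+\lambda)$ satisfies
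\[
\int_{\cV(L)}\Big(\Phi-\frac mD\Big)^2=\sum_{\lambda\in L}\int_{\R^d}\phi(\bz)\phi(\bz+\lambda)\,d\bz-\frac{m^2}D .
\]
By Siegel's theorem, the terms with $\lambda\ne\mathbf 0$ have total mean $m^2/D$. The right side thus has mean $\int\phi^2\le\sup\phi$. By the triangle and Cauchy--Schwarz inequalities,
\[
\E\,\epsilon_L(v)\ \le\ 2(1-m)+\sqrt{D\sup\phi}\ \le\ 2(1-m)+\Big(\frac a{2\pi e^{1-\delta}v}\Big)^{d/4}.
\]
Both terms are exponentially small. \qed

\section*{Appendix B: Proof of Lemma~\ref{lem:fine}}

By Bertrand's postulate, there is a prime $q$ with $2^{dR}\le q\le2^{dR+1}$. Let $\Gamma=q^{-1}\Lc$, so that $\Gamma/\Lc\cong\mathbb F_q^d$. Choose a one-dimensional subspace of $\Gamma/\Lc$ uniformly at random, and let $\Lf$ be its preimage in $\Gamma$. Then $|\Lf/\Lc|=q$. Each point of $\Gamma\setminus\Lc$ belongs to $\Lf$ with probability $(q-1)/(q^d-1)\le q^{1-d}$.

Fix $v>\sigma_N^2$ with $2^{2R}\cdot2\pi ev<a$. Put $r=\sqrt{dv}$ and $r'=r+\rcov(\Lc)/q$, so that $r'=(1+o(1))r$. If a point of $\Gamma$ lies in a ball of radius $r$, its Voronoi cell lies in the concentric ball of radius $r'$. Each cell has volume $q^{-d}a^{d/2}$. Hence every ball of radius $r$ contains at most $q^d\big(2\pi er'^2/(da)\big)^{d/2}$ points of $\Gamma$.

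If $\bz\in\cE$ and $\|\bz\|\le r$, then the ball of radius $r$ about $\bz$ contains a point of $\Lf\setminus\Lc$. The union bound gives
\[
\E\,p_\cE\ \le\ \int_{\|\bz\|>r}\gamma_{\sigma_N^2}(\bz)\,d\bz+q\Big(\frac{2\pi ev\,(1+o(1))}{a}\Big)^{d/2}.
\]
Both terms tend to zero by the choice of $v$, and some $\Lf$ does at least as well as the mean. \qed

\end{document}
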